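# The limits of compositional solving for network games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monoid network games, in which each player responds to an aggregate of its neighbours' choices, can be assembled from games on open graphs. When the network can be assembled along few wires, pure Nash equilibria can be computed piece by piece. We prove that, up to graph coverings, no other networks are tractable. Assuming $\mathrm{FPT}\neq\mathrm{W}[1]$, existence of an equilibrium is decidable in polynomial time on a recursively enumerable class of networks of bounded edge multiplicity if and only if the cores of its members have bounded monoidal width, or equivalently bounded rank-width. The previous classification for network games required bounded degree. Our main tool is a routing theorem for networks of large rank-width, which also gives an explicit lower bound for each individual network. We prove a corresponding classification for directed networks with player-specific utilities.

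## 1 Introduction

A compositional analysis solves a system by solving its parts. Its cost depends on the interfaces along which the parts are joined, so it gives an implication

$$\textbf{Narrow decompositions}\ \Longrightarrow\ \textbf{Efficient algorithms}.\tag{1}$$

The converse of (1) would say that decomposition already captures everything an efficient algorithm can exploit. The best known result of this kind is Grohe's theorem [3]: for constraint satisfaction of bounded arity, the tractable classes of structures are exactly those whose cores have bounded treewidth.

We study (1) for network games. Di Lavore, Hedges and Sobociński [1] introduced *monoid network games* and showed that each defines a monoidal functor from a category $\mathbf{Grph}$ of open graphs to open games. They observed that their description sometimes helps to compute equilibria and sometimes does not. Later, Di Lavore and Sobociński [2] measured decompositions in $\mathbf{Grph}$ by *monoidal width* and related it to rank-width. This leaves a basic question. On which networks can these games be solved efficiently, and does anything other than compositionality help?

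Our main result, Theorem 16, answers this question for pure equilibria on networks of bounded edge multiplicity, in particular on all simple graphs. Call a connected component redundant if it covers a smaller component. Under the standard assumptions, a class of networks is tractable exactly when its members have bounded width after redundant components are discarded. For connected networks, therefore, the converse of (1) holds without qualification.

Pure equilibria of graphical games are NP-complete in general and tractable at bounded treewidth [4, 5]; see [7] for the parameterised picture. The closest earlier result is due to Jiang and Safari [6], who used Grohe's theorem to classify the tractable classes of bounded in-degree. The degree bound is natural when utilities are tables indexed by all the neighbours' choices. Monoid network games remain succinct on dense networks, and there treewidth is the wrong measure: they are easy on cliques. Known lower bounds for rank-width, such as [11], construct their own hard graphs. A classification must instead prove hardness on networks that it does not choose.

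The technical difficulty is interference. A player sees only the sum of what its neighbours send, so messages cannot simply be passed along paths. We prove a routing theorem (Theorem 13): if the rank-width exceeds $2^{3k}$, then two linear equations at each player suffice to implement any linear map from $k$ senders to $k$ receivers. The setting is that of algebraic network coding [15], and cancelling interference at relays is familiar from wireless communication [16]. The new step shows that the relays of an *arbitrary* wide network are sufficiently independent. It adapts the valuative argument for semistable reduction [17].

The routing theorem uses no excluded-minor theory. As a result we obtain an explicit bound in the style of Marx [19]: under the Exponential Time Hypothesis (ETH), the exponent of the running time on each fixed connected graph is at least logarithmic in its rank-width (Theorem 17).

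Grid theorems [12, 13] offer another route to qualitative hardness, in the spirit of Courcelle and Oum's encoding of vertex-minors by parity conditions [14]. We take that route for directed networks, which were proposed as future work in [1]. The resulting Theorem 21 is an analogue of the first theorem of [6] with no bound on degrees.

**Structure of the paper.** Games and coverings are introduced in §2, and width and the compositional algorithm in §3. The routing theorem is proved in §4 and the classification in §5. We treat directed networks in §6 and give examples in §7. Some proofs are deferred to the appendices.

## 2 Network games

We use the games of [1], with finite data so that they can be inputs to an algorithm.

**Definition 1 (Network).** A *network* $G$ is a finite set $V$ of players with a symmetric matrix $A\in\mathbb N^{V\times V}$ that has zero diagonal. Its *multiplicity* is the largest entry of $A$, and the *degree* of a player is the sum of its row.

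We write $A[S,T]$ for the submatrix with rows $S$ and columns $T$, and $\bar S$ for $V\setminus S$. Matrices over $\mathbb N$ act on vectors over any commutative monoid.

**Definition 2 (Monoid network game).** A *game* $\mathcal N=(X,M,f,g)$ consists of a finite nonempty set $X$ of choices, a finite commutative monoid $(M,\oplus,e)$, and functions $f\colon X\to M$ and $g\colon X\times M\to\mathbb Q$. Under a profile $x\in X^V$, player $v$ *receives*

$$m_v=\bigoplus_{w\in V}A(v,w)\,f(x_w)$$

and has utility $g(x_v,m_v)$. The profile is an *equilibrium* if $x_v$ maximises $g(-,m_v)$ for every $v$.

The functions $\oplus$, $f$ and $g$ are given by tables, whose total length is $|\mathcal N|$.

**Example 3 (Majority game).** Players choose between two options and want to agree with most of their neighbours. The monoid $\mathbb N^2$ counts the votes. On a network of maximum degree $D$ we can truncate both counts at $D$, which leaves $(D+1)^2$ elements. Likewise, any game with choice set $X$ needs at most $(D+1)^{|X|}$ monoid elements on such a network.

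**Definition 4.** For a class $\mathcal C$ of networks, $\mathrm{Nash}(\mathcal C)$ is the following problem: given $G\in\mathcal C$ and a game $\mathcal N$, decide whether $\mathcal N$ has an equilibrium on $G$.

It is convenient to specify local conditions instead of utilities.

**Definition 5 (Test).** A *test* $(Y,M,f,P)$ consists of a finite nonempty set $Y$ of labels, a finite commutative monoid $M$, a function $f\colon Y\to M$ and a set $P\subseteq Y\times M$. A labelling $y\in Y^V$ *passes* if $(y_v,m_v)\in P$ for all $v$, where $m_v$ is as in Definition 2.

**Lemma 6.** *From a test one can construct in polynomial time a game with the following property. Suppose that $G$ has no isolated player, or that $(y,e)\in P$ for some $y$. Then the equilibria on $G$ are exactly the labellings that pass.*

*Proof.* See Appendix A. ∎

Since players are anonymous, they cannot distinguish a network from one that covers it. The same phenomenon is well known in distributed computing [24].

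**Definition 7 (Covering).** A *covering* $c\colon G\to H$ is a function on players such that, for all $v$ in $G$ and $u$ in $H$,

$$\sum_{w\,:\,c(w)=u}A_G(v,w)=A_H(c(v),u).$$

**Lemma 8.**

1. *Coverings compose. Equilibria and passing labellings pull back along coverings.*
2. *If $K$ is connected, a covering $K\to H$ maps $K$ onto a component $K'$ of $H$. If $K'$ has as many players as $K$, this map is an isomorphism.*

*Proof.* See Appendix A. ∎

**Definition 9 (Core).** A component of $G$ is *minimal* if it covers no component of $G$ with fewer players. The network $\mathrm{core}(G)$ consists of one minimal component from each isomorphism class.

By induction on size, every component covers a minimal one. Thus $G$ covers its core, and a game has an equilibrium on $G$ if and only if it has one on $\mathrm{core}(G)$. A connected network is its own core.

## 3 Width and compositional solving

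A factorisation of $A[S,\bar S]$ over $\mathbb N$ with inner dimension $w$ presents $G$ as two open graphs joined along $w$ wires. We measure a network by the number of wires needed to take it apart completely.

**Definition 10 (Width).** Let $\mathrm{rk}(S)$ be the least $w$ such that $A[S,\bar S]$ and $A[\bar S,S]$ both factor over $\mathbb N$ with inner dimension $w$. For a prime $p$, let $\rho_p(S)$ be the rank of $A[S,\bar S]$ over $\mathbb F_p$.

A *decomposition* is a rooted binary tree whose leaves are the players. We identify each node with the set of leaves below it. The *branch-width* of a function on subsets of $V$ is the minimum, over decompositions, of its largest value on a node. The *width* $\mathrm{wd}(G)$ is the branch-width of $\mathrm{rk}$, and $\mathrm{rw}_p(G)$ is the branch-width of $\rho_p$.

Di Lavore and Sobociński [2] show that $\mathrm{wd}$ agrees with monoidal width in $\mathbf{Grph}$ up to a factor of two. For simple graphs, $\mathrm{rw}_2$ is the usual rank-width [8]. Both $\mathrm{wd}$ and $\mathrm{rw}_p$ of a network are the maximum of their values on its components.

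If $p$ exceeds the multiplicity of $G$, then

$$\rho_p(S)\le \mathrm{rk}(S)\le p^{\rho_p(S)}.\tag{2}$$

The first inequality follows by reducing a factorisation modulo $p$. For the second, $A[S,\bar S]$ has at most $p^{\rho_p(S)}$ distinct rows, and it factors through the list of these rows.

The function $\rho_p$ is symmetric and submodular, so the following results apply to it.

**Theorem 11 (Oum and Seymour).** *Let $\rho$ be an integer-valued symmetric submodular function on the subsets of $V$, with $\rho(\emptyset)=0$.*

1. *For fixed $w$, a decomposition with $\rho\le w$ on all nodes can be found, if one exists, with polynomially many steps and evaluations of $\rho$* [9].
2. *Suppose that $\rho(\{v\})\le1$ for all $v$ and that the branch-width of $\rho$ exceeds $w$. Then there is a set $W$ of size $w$ such that $\rho(S)\ge\min(|W\cap S|,|W\setminus S|)$ for all $S$* [8].

A set $W$ as in (2) of the theorem is called *well-linked*.

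We now prove (1). The algorithm is the standard dynamic programme for locally checkable problems [10], applied to a monoid.

**Proposition 12.** *Given a decomposition with $\mathrm{rk}\le w$ on all nodes, the equilibria of $\mathcal N$ on $G$ can be counted in time $|M|^{3w}$ times a polynomial in the input size.*

*Proof.* For $S\subseteq V$, let $O_S=\{A[\bar S,S]\,m : m\in M^S\}$ be the set of signals that $S$ can send to its complement. If $S$ or $\bar S$ is a node, the factorisation gives $|O_S|\le|M|^w$. We can list $O_S$ by adding the contributions of the players one at a time, since every intermediate set is a subset of $O_S$.

For a node $S$, an input $i\in O_{\bar S}$ and an output $o\in O_S$, let $B_S(i,o)$ count the profiles $x\in X^S$ such that $o=A[\bar S,S]f(x)$ and every $v\in S$ plays a best response to $i_v\oplus(A[S,S]f(x))_v$. At a leaf these numbers are read from the tables. If $S$ has children $S_1$ and $S_2$, then

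$$B_S(i,o)=\sum_{o_1,o_2} B_{S_1}\big(i|_{S_1}\oplus o_2|_{S_1},\,o_1\big)\cdot B_{S_2}\big(i|_{S_2}\oplus o_1|_{S_2},\,o_2\big).$$

The sum is over $o_1\in O_{S_1}$ and $o_2\in O_{S_2}$ with $o_1|_{\bar S}\oplus o_2|_{\bar S}=o$. The inputs on the right belong to $O_{\bar S_1}$ and $O_{\bar S_2}$, as required. The whole table $B_S$ is computed by running over the triples $(i,o_1,o_2)$. At the root there is a single entry, the number of equilibria. ∎

This proof uses neither the symmetry of $A$ nor the fact that the players share $X$, $f$ and $g$.

## 4 Routing in wide networks

In this section $A$ is reduced modulo $p$. For a vector $\lambda$ indexed by the players, put $A_\lambda=A+\mathrm{diag}(\lambda)$. An equation $A_\lambda\alpha=\xi$ can be checked locally: if every player $v$ announces $\alpha_v$, then $v$ receives $(A\alpha)_v$ and can add $\lambda_v\alpha_v$.

Our aim is the following theorem.

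**Theorem 13 (Routing).** *Let $p$ be prime, let $k\ge1$, and suppose that $\mathrm{rw}_p(G)>p^{3k}$. Then there are a finite field $\mathbb F$ of characteristic $p$, disjoint sets $I,J$ of $k$ players each, and vectors $\lambda,\mu\in\mathbb F^V$ with $A_\lambda$ and $A_\mu$ invertible, with the following property. For every $T\in\mathbb F^{J\times I}$ there is $\delta\in\mathbb F^V$ such that*

$$\big(A_\mu^{-1}\,\mathrm{diag}(\delta)\,A_\lambda^{-1}\big)[J,I]=T.$$

In other words, if $\xi$ is supported on the *senders* $I$, the local equations

$$A_\lambda\alpha=\xi,\qquad A_\mu\beta=\mathrm{diag}(\delta)\,\alpha\tag{3}$$

have a unique solution, and the *receivers* $J$ then hold $\beta|_J=T\,\xi|_I$.

The proof has two ingredients. The first is a version of Menger's theorem. It is a case of the rank formula for mixed matrices [18], and we include a short proof.

**Lemma 14.** *Let $I,J$ be disjoint sets of $k$ players such that $\rho_p(S)\ge k$ whenever $I\subseteq S\subseteq\bar J$. If the $\lambda_v$ are independent indeterminates over $\mathbb F_p$, then $A_\lambda$ and $A_\lambda^{-1}[J,I]$ are invertible.*

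*Proof.* See Appendix B. ∎

A third player $r$, acting as a relay, contributes a multiple of a rank-one matrix $b_ra_r^{\mathsf T}$ to the map from senders to receivers. Lemma 14 will put the vectors $a_r$, and also the vectors $b_r$, in general position. This is not enough by itself. If $a_r=b_r=(1,z_r,\dots,z_r^{k-1})$, the matrices $b_ra_r^{\mathsf T}$ span at most $2k-1$ dimensions, however many relays there are. The second ingredient excludes this behaviour by letting one family degenerate to a finite field while the other stays fixed.

**Lemma 15.** *Let $\mathbb L$ be a field of characteristic $p$, let $t$ be an indeterminate, and put $n=k^2p^{k-1}$. Let $a_1,\dots,a_n\in\mathbb F_p(t)^k$ and $b_1,\dots,b_n\in\mathbb L^k$. Suppose that in each family any $k$ vectors are linearly independent. Then the matrices $b_ra_r^{\mathsf T}$ span $\mathbb L(t)^{k\times k}$.*

*Proof.* Let $\nu$ be the order of vanishing at $t=0$. For a vector, let $\nu$ be the minimum over its coordinates. For $P\in\mathrm{GL}_k(\mathbb F_p(t))$ define the integer

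$$\Phi(P)=\sum_{r=1}^n\nu(Pa_r)-\frac nk\,\nu(\det P).$$

Partition the $a_r$ into $n/k$ bases. If a basis forms the columns of the matrix $B$, then

$$\sum_{a_r\text{ in }B}\nu(Pa_r)\le\nu(\det PB)=\nu(\det P)+\nu(\det B).$$

Summing over the bases shows that $\Phi$ is bounded above. Choose $P$ to maximise it. Put $u_r=t^{-\nu(Pa_r)}Pa_r$, and let $\bar u_r\in\mathbb F_p^k\setminus\{0\}$ be the value of $u_r$ at $t=0$.

We claim that every hyperplane of $\mathbb F_p^k$ misses at least $n/k$ of the $\bar u_r$. Multiplying $P$ on the left by an element of $\mathrm{GL}_k(\mathbb F_p)$ does not change $\Phi$, so we may assume that the hyperplane is given by the vanishing of the last coordinate. Suppose that it misses $m$ of the vectors. Replace $P$ by $\mathrm{diag}(1,\dots,1,t^{-1})P$. This lowers $\nu(Pa_r)$ by one for those $m$ indices and leaves it unchanged for the others. It also lowers $\nu(\det P)$ by one. Hence $\Phi$ changes by $n/k-m$, and maximality gives $m\ge n/k$.

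Exactly $p^{k-1}$ lines through the origin lie outside a given hyperplane, and $n/k=kp^{k-1}$. So one of these lines contains $\bar u_r$ for at least $k$ indices $r$. Applying this repeatedly, we obtain a basis $e_1,\dots,e_k$ of $\mathbb F_p^k$ and disjoint sets $R_1,\dots,R_k$ of $k$ indices each, such that $\bar u_r$ is a nonzero multiple of $e_j$ for $r\in R_j$.

The vectors $b_r$ with $r\in R_j$ form a basis of $\mathbb L^k$. Therefore the $k^2$ matrices $b_r\bar u_r^{\mathsf T}$, for $r\in R_1\cup\dots\cup R_k$, form a basis of $\mathbb L^{k\times k}$. They are the values at $t=0$ of the matrices $b_ru_r^{\mathsf T}$, which are consequently independent over $\mathbb L(t)$. Finally, $b_ru_r^{\mathsf T}$ is a nonzero multiple of $b_ra_r^{\mathsf T}P^{\mathsf T}$, and $P$ is invertible. ∎

*Proof of Theorem 13.* Theorem 11 gives a well-linked set $W$ of size $p^{3k}\ge 2k+k^2p^{k-1}$. Choose disjoint $I,J,R\subseteq W$ with $|I|=|J|=k$ and $|R|=k^2p^{k-1}$.

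First let $\lambda$ and $\mu$ be independent vectors of indeterminates. By well-linkedness and Lemma 14, the matrices $A_\lambda^{-1}[R',I]$ and $A_\mu^{-1}[J,R']$ are invertible for every $k$-element subset $R'\subseteq R$.

The conditions on $\lambda$, including the invertibility of $A_\lambda$, say that finitely many polynomials over $\mathbb F_p$ are nonzero. They remain true when we replace the $\lambda_v$ by sufficiently rapidly increasing powers of one indeterminate $t$. Do so, and for $r\in R$ put

$$a_r^{\mathsf T}=A_\lambda^{-1}[\{r\},I],\qquad b_r=A_\mu^{-1}[J,\{r\}].$$

Lemma 15, with $\mathbb L=\mathbb F_p(\mu)$, shows that some $k^2$ of the matrices $b_ra_r^{\mathsf T}$ are independent. Their determinant is a nonzero rational function of $t$ and $\mu$ whose denominator divides a power of $\det A_\lambda\det A_\mu$. Choose values of $t$ and $\mu$ in the algebraic closure of $\mathbb F_p$ at which all three determinants are nonzero. These values generate a finite field $\mathbb F$, over which the $b_ra_r^{\mathsf T}$ span all $k\times k$ matrices.

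For $\delta$ supported on $R$, the block in the statement equals $\sum_{r\in R}\delta_r\,b_ra_r^{\mathsf T}$. Hence every $T$ is attained. ∎

The data $\mathbb F,I,J,\lambda,\mu$ can be computed from $G$ by exhaustive search, and $\delta$ can then be found by linear algebra.

## 5 Tractable networks via width

We can now state our main results.

**Theorem 16.** *Assume $\mathrm{FPT}\ne\mathrm W[1]$. Let $\mathcal C$ be a recursively enumerable class of networks of bounded multiplicity. The following are equivalent.*

1. *$\mathrm{Nash}(\mathcal C)$ is solvable in polynomial time.*
2. *$\mathrm{Nash}(\mathcal C)$ is solvable in time $h(G)\,|\mathcal N|^{O(1)}$ for some computable $h$.*
3. *The cores of the networks in $\mathcal C$ have bounded width.*

**Theorem 17.** *Assume ETH. There are constants $c>0$ and $k_0$ such that the following holds for every $k\ge k_0$, every prime $p$ and every network $G$. If $\mathrm{rw}_p(\mathrm{core}(G))>p^{3k}$, then $\mathrm{Nash}(\{G\})$ cannot be solved in time $O(|\mathcal N|^{ck})$.*

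In particular, under ETH the equivalence in Theorem 16 holds without the assumption of recursive enumerability.

Both lower bounds pass through one intermediate problem.

**Definition 18 (Crossword).** A *crossword* of order $k$ and length $d$ consists of a set $E$ of Boolean variables and two partitions of $E$, into $k$ *rows* and into $k$ *columns*. Each row and column has at most $d$ variables, may be empty, and comes with a list of allowed assignments. A *solution* is an assignment of $E$ that is allowed in every row and column.

**Lemma 19.**

1. *The question whether an $n$-vertex graph has a clique of size $\kappa\ge2$ reduces in polynomial time to a crossword of order $2\kappa^2$ and length $3\lceil\log_2n\rceil$.*
2. *For each $k$, satisfiability of a 3-CNF formula with $m$ clauses reduces to a crossword of order $k$ and length $d\le12m/k+3$, in time $2^d\,\mathrm{poly}(m)$.*

*Proof.* See Appendix C. ∎

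The next result turns a crossword into a game on a prescribed network. The essential point is that the exponent depends on neither the network nor $k$.

**Proposition 20.** *There are an absolute constant $a$ and a computable function $h$ with the following property. Given $G$ with $\mathrm{rw}_p(\mathrm{core}(G))>p^{3k}$ and a crossword of order $k$ and length $d$, one can construct in time $h(G)\,2^{ad}$ a game that has an equilibrium on $G$ if and only if the crossword has a solution.*

*Proof.* Let $H=\mathrm{core}(G)$, and let $K$ be a component of $H$ with $\mathrm{rw}_p(K)>p^{3k}$. Apply Theorem 13 to $K$, obtaining $\mathbb F,I,J,\lambda,\mu$. Identify the senders with the rows and the receivers with the columns.

*Scheduling the messages.* Put $\ell=\lfloor\log_2|\mathbb F|\rfloor$, and fix an injection $\{0,1\}^\ell\to\mathbb F$. Split the variables common to row $i$ and column $j$ into as few *packets* of at most $\ell$ variables as possible. After padding with zeros, an assignment of a packet is an element of $\mathbb F$.

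The packets are the edges of a bipartite multigraph on $I\cup J$, of maximum degree at most $\Delta=\lfloor d/\ell\rfloor+k$. By König's theorem, they can be coloured with $\Delta$ colours so that each colour class is a matching. Let $T^\sigma\in\mathbb F^{J\times I}$ be the $0/1$ matrix of the matching of colour $\sigma$. Let $\delta^\sigma$ be the vector that Theorem 13 provides for $T^\sigma$.

Encode an assignment of a row or column as a vector in $\mathbb F^\Delta$. Coordinate $\sigma$ holds its packet of colour $\sigma$, or $0$ if there is none. For any assignment of $E$, the matrix $T^\sigma$ maps the $\sigma$-coordinates of the row encodings to the $\sigma$-coordinates of the column encodings.

*The test.* A label is a triple $(u,\alpha,\beta)$, where $u$ is a player of $H$, called the *name*, and $\alpha,\beta\in\mathbb F^\Delta$. Let $D$ exceed every degree in $G$, and put

$$M=(\mathbb Z/D)^{V(H)}\times\mathbb F^\Delta\times\mathbb F^\Delta,\qquad f(u,\alpha,\beta)=(\mathbf 1_u,\alpha,\beta).$$

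A player with label $(u,\alpha,\beta)$ who receives $(q,\alpha',\beta')$ checks that $q$ is row $u$ of $A_H$ modulo $D$. If $u$ belongs to $K$, it also computes $\xi=\alpha'+\lambda_u\alpha$ and checks the following.

- If $u\notin I$, then $\xi=0$. If $u\in I$, then $\xi$ encodes an allowed assignment of row $u$.
- For every colour $\sigma$, we have $\beta'_\sigma+\mu_u\beta_\sigma=\delta^\sigma_u\alpha_\sigma$.
- If $u\in J$, then $\beta$ encodes an allowed assignment of column $u$.

If $G$ has an isolated player, so does $H$, and its name together with $\alpha=\beta=0$ passes on receiving $e$. Hence Lemma 6 turns the test into a game whose equilibria on $G$ are the passing labellings.

*From solutions to equilibria.* Given a solution, let $\xi$ hold the row encodings at the senders and zero elsewhere. Solve (3) on $K$ for each colour. By Theorem 13, the receivers hold the column encodings. Give every player of $H$ its own name, and put $\alpha=\beta=0$ outside $K$. This labelling passes on $H$, and it pulls back to $G$ by Lemma 8.

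*From equilibria to solutions.* Suppose that a labelling of $G$ passes. The first check compares integers in $[0,D)$, so it says precisely that the names form a covering $G\to H$.

Restrict this covering to the component $K$ of $G$. Since $K$ is minimal, Lemma 8 shows that the restriction is an isomorphism onto a component of $H$. That component is $K$ itself, because $H$ contains only one component of each isomorphism class. After composing with the inverse automorphism, we may assume that every player of $K$ carries its own name.

The remaining checks now impose (3) for each colour. The senders' vectors encode an assignment of $E$ that is allowed in every row. By Theorem 13, the receivers hold the column encodings of the same assignment, so it is also allowed in every column.

*Size.* Since $|\mathbb F|<2^{\ell+1}\le4^\ell$, we have $|\mathbb F|^\Delta\le|\mathbb F|^k4^d$. Both the label set and the monoid therefore have at most $h_0(G)\,16^d$ elements, for a computable $h_0$. Here we use that $p$ and $k$ are bounded in terms of $G$. The tables can be written in time polynomial in this bound. ∎

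*Proof of Theorem 16.* Fix a prime $p$ greater than all multiplicities in $\mathcal C$. The implication from (1) to (2) is immediate.

Suppose that the cores have width at most $w$. For each component of the input, use Theorem 11 to look for a decomposition with $\rho_p\le w$. By inequality (2), the search succeeds on every minimal component, and every decomposition found has $\mathrm{rk}\le p^w$. Apply Proposition 12 to the components on which the search succeeds, and accept if all of them have an equilibrium. This is correct because they include the whole core. It takes polynomial time, so (3) implies (1).

Now suppose that the cores have unbounded width. By inequality (2), they also have unbounded $\mathrm{rw}_p$. Given an instance of Clique with parameter $\kappa$, put $k=2\kappa^2$ and enumerate $\mathcal C$ until we find $G$ with $\mathrm{rw}_p(\mathrm{core}(G))>p^{3k}$. The network $G$ and the time spent depend computably on $\kappa$ alone. Lemma 19 and Proposition 20 produce an equivalent game on $G$ in time $h(G)\,n^{O(1)}$. An algorithm as in (2) would thus put Clique in FPT, although it is W[1]-complete [21]. ∎

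*Proof of Theorem 17.* By ETH and the sparsification lemma [20], there is $\varepsilon>0$ such that satisfiability of 3-CNF formulas with $m$ clauses cannot be decided in time $O(2^{\varepsilon m})$. We may assume that $a\ge1$ in Proposition 20. Choose $c$ and $k_0$ with $12ac<\varepsilon$ and $12a/k_0<\varepsilon$.

For fixed $G$, Lemma 19 and Proposition 20 turn a formula into an equivalent game of size $O(2^{12am/k})$, in time $2^{12am/k}\,\mathrm{poly}(m)$. Solving this game in time $O(|\mathcal N|^{ck})=O(2^{12acm})$ would contradict the choice of $\varepsilon$. ∎

## 6 Directed networks

In a *directed network* the matrix $A$ need not be symmetric, and $v$ *observes* $w$ if $A(v,w)>0$. The definition of $\mathrm{wd}$ applies unchanged. A *player-specific game* has a common monoid $M$, but separate data $X_v,f_v,g_v$ for each player.

These games include the graphical games of in-degree at most $D$ studied in [6]. Indeed, take the monoid of multisets of at most $D$ pairs (player, choice), with an absorbing element for overflow. It has polynomial size for fixed $D$.

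Following [6], let $\mathrm{red}(G)$ be obtained by repeatedly deleting a player whom nobody observes. An equilibrium on $G$ restricts to $\mathrm{red}(G)$. Conversely, an equilibrium on $\mathrm{red}(G)$ extends to $G$ by letting the deleted players choose best responses in reverse order of deletion.

**Theorem 21.** *Assume $\mathrm{FPT}\ne\mathrm W[1]$. Let $\mathcal C$ be a recursively enumerable class of directed networks of bounded multiplicity. Existence of an equilibrium of a player-specific game on $G\in\mathcal C$ is decidable in polynomial time if and only if the networks $\mathrm{red}(G)$ have bounded width.*

*Proof.* See Appendix D. ∎

The proof uses the grid theorem for representable matroids in place of Theorem 13. We claim no explicit exponent in this case.

## 7 Examples

We first return to the majority game, and then illustrate the two conditions in the classification.

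**Example 22 (Majority game).** Suppose that a network consists of cliques joined by single edges in the pattern of a tree. Such networks have unbounded degree and treewidth, but width at most one. By Example 3 and Proposition 12, the equilibria of the majority game can be counted in polynomial time. This remains true if players have individual thresholds, or if some of them prefer to disagree with their neighbours.

**Example 23 (Networks on a line).** Place the players on a line and join those at distance at most one. The resulting unit interval graphs have unbounded clique-width [23], and hence unbounded rank-width [8]. By Theorem 16, unless $\mathrm{FPT}=\mathrm W[1]$, no polynomial-time algorithm solves all games on the connected ones. The same holds for *every* recursively enumerable subclass of these connected graphs that has unbounded rank-width, however sparsely its members are distributed.

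**Example 24 (Tori).** Let $T_n$ be the $3n\times3n$ toroidal grid. These networks are connected and contain large induced grids, so they have unbounded width and form an intractable class. Reducing coordinates modulo $3$ gives a covering $T_n\to T_1$. The class of disjoint unions $T_1\sqcup T_n$ is therefore tractable, since each has core $T_1$. Thus cores cannot be omitted from Theorem 16. For player-specific games this class is intractable, by Theorem 21.

## 8 Conclusions

We have classified the networks of bounded multiplicity on which monoid network games can be solved in polynomial time. Once redundant components are removed, they are the networks with narrow decompositions into open graphs. The classification concerns all games on a class of networks, and a particular game may of course be easy for other reasons.

Three questions remain. First, the exponent in Theorem 17 is logarithmic in the rank-width, whereas the exponent in Proposition 12 is linear in $\mathrm{wd}$. A version of Lemma 15 with polynomially many relays would narrow this gap. Second, Theorem 17 holds for arbitrary multigraphs, but inequality (2) does not, and we do not classify classes of unbounded multiplicity. Third, for directed networks whose players all share one game, a classification would have to combine the deletion of unobserved players with a directed notion of covering.

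## A Proofs for Section 2

*Proof of Lemma 6.* Add two choices, $\mathsf{call}$ and $\mathsf{reply}$, to the labels. Both contribute $e$ to $M$. Extend the monoid by two Boolean coordinates, combined by disjunction, that record whether some neighbour calls and whether some neighbour replies. All utilities are zero except for the following.

1. If some neighbour calls, $\mathsf{reply}$ has utility $1$.
2. If no neighbour calls but some neighbour replies, every label has utility $1$.
3. Otherwise, $\mathsf{call}$ has utility $1$, and a label $y$ has utility $2$ if $(y,m)\in P$, where $m$ is the element of $M$ received.

A passing labelling gives everyone utility $2$, so it is an equilibrium.

Conversely, suppose that $v$ calls in an equilibrium. Then $v$ is in case 3 and has no passing label. By hypothesis it has a neighbour. That neighbour is in case 1 and must reply, contradicting that $v$ is in case 3. So nobody calls, and consequently nobody replies. Every player is in case 3 and has utility at least $1$, so its label passes. ∎

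*Proof of Lemma 8.* Composition follows by summing over fibres. If $x$ is a profile on $H$, then

$$\bigoplus_wA_G(v,w)f(x_{c(w)})=\bigoplus_uA_H(c(v),u)f(x_u).$$

Thus $v$ receives under $x\circ c$ what $c(v)$ receives under $x$. This proves the first part.

A covering maps adjacent players to adjacent players, so a connected $K$ maps into one component $K'$. Counting the edges between the fibres of $u,u'\in K'$ in two ways gives

$$|c^{-1}(u)|\,A_H(u,u')=|c^{-1}(u')|\,A_H(u',u).$$

Since $K'$ is connected, all its fibres have the same size. Hence $c$ is onto $K'$. If the two networks have equal size, then $c$ is bijective, and Definition 7 says that it is an isomorphism. ∎

## B Proofs for Section 4

*Proof of Lemma 14.* The determinant of $A_\lambda$ contains the monomial $\prod_v\lambda_v$, so it is nonzero. Put $U=V\setminus(I\cup J)$. By Jacobi's complementary minor identity, it suffices to show that $A_\lambda[J\cup U,I\cup U]$ is invertible.

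We prove the following statement by induction on $|U|$. Let $B$ be a matrix over any field, with rows $J\cup U$ and columns $I\cup U$, such that

$$\operatorname{rank}B[J\cup(U\setminus S),\,I\cup S]\ge k\quad\text{for all }S\subseteq U.\tag{4}$$

Then adding independent indeterminates $\lambda_u$ to the entries $(u,u)$, for $u\in U$, makes $B$ invertible. The hypothesis of the lemma is (4) for $B=A[J\cup U,I\cup U]$.

The case $U=\emptyset$ is immediate. Otherwise choose $u\in U$, add $\lambda_u$ to the entry $(u,u)$, and let $B'$ be the Schur complement of this entry. For sets $L$ of rows and $C$ of columns that avoid $u$, we have

$$\operatorname{rank}B'[L,C]=\min\big(\operatorname{rank}B[L\cup\{u\},C],\ \operatorname{rank}B[L,C\cup\{u\}]\big).\tag{5}$$

To see this, put $r=\operatorname{rank}B[L,C]$ and border this matrix with row $u$ and column $u$, so that the corner is $B(u,u)+\lambda_u$. If both the new row and the new column raise the rank of $B[L,C]$, the bordered matrix has rank $r+2$. If exactly one does, it has rank $r+1$. If neither does, it again has rank $r+1$, because $\lambda_u$ is an indeterminate. Taking the Schur complement lowers the rank by one, which proves (5).

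By (5), the matrix $B'$ satisfies (4) for $U\setminus\{u\}$. Adding the remaining indeterminates commutes with taking the Schur complement, so the induction hypothesis completes the proof. ∎

## C Proofs for Section 5

*Proof of Lemma 19.* A system of constraints gives a crossword as follows. Make one copy of each variable, written in binary, for each constraint in which it occurs. Distribute the original variables among the rows and the constraints among the columns. A row requires all copies of each of its variables to encode the same value. A column requires its constraints to hold.

For the first part, take variables $z_{ij}$, for $1\le i,j\le\kappa$, ranging over the vertices of the graph. Require $z_{ij}=z_{i,j+1}$ for $j<\kappa$, and require $z_{ij}$ and $z_{ji}$ to be adjacent for $i<j$. This system is satisfiable exactly when there is a $\kappa$-clique. It has at most $2\kappa^2$ variables and at most $2\kappa^2$ constraints. Each variable occurs in at most three constraints, and each constraint has two variables. Put at most one variable in each row and one constraint in each column.

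For the second part, replace every occurrence of a variable by a new variable, and link the replacements of each original variable by a cycle of implications. The result has at most $3m$ variables and $4m$ clauses, and each variable occurs at most three times. Distribute variables and clauses evenly. Each row and column then contains at most $3\lceil4m/k\rceil\le12m/k+3$ bits, and its list is found by enumeration. ∎

## D Proofs for Section 6

We use three published results.

- **Grid theorem** [13]. For every finite field and every $\theta$, each matroid representable over that field and of sufficiently large branch-width has the cycle matroid of the $\theta\times\theta$ grid as a minor.
- **Unique representability** [22, §6.6]. Any two representations of a binary matroid over the same field agree up to row operations and nonzero scalings of columns.
- **Grid constraints** [21, §14.4]. Consider a variable with a domain of size $n$ at each vertex of the $\theta\times\theta$ grid, and a list of allowed pairs on each edge. Deciding satisfiability is W[1]-hard with parameter $\theta$. Grid Tiling is a special case.

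*Proof of Theorem 21.* Fix a prime $p$ greater than all multiplicities. Let $V$ and $A$ refer to $\mathrm{red}(G)$, and put

$$\rho(S)=\operatorname{rank}_{\mathbb F_p}A[S,\bar S]+\operatorname{rank}_{\mathbb F_p}A[\bar S,S].$$

This function is symmetric and submodular. As in inequality (2), we have $\rho(S)/2\le\mathrm{rk}(S)\le p^{\rho(S)}$. If the width is bounded, Theorem 11 and Proposition 12 therefore give a polynomial-time algorithm. Suppose from now on that it is unbounded.

*A matroid of large branch-width.* Associate with each player $v$ three linear forms on $\mathbb F_p^V$:

$$y_v,\qquad (Ay)_v,\qquad y_v+(Ay)_v.$$

Each lies in the span of the other two. Together these indexed forms represent a matroid $\mathcal M$, with connectivity function $\chi(Z)=\dim(\langle Z\rangle\cap\langle\bar Z\rangle)$. Let $Z_S$ consist of all forms of the players in $S$. It has rank $|S|+\operatorname{rank}A[S,\bar S]$, and so $\chi(Z_S)=\rho(S)$.

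Suppose that $\chi(Z)\le w$. Let $S'$ be the set of players with at least two forms in $Z$. Then $\langle Z_{S'}\rangle\subseteq\langle Z\rangle$, and similarly for the complements, so $\rho(S')\le w$. Now let $S=\{v:y_v\in Z\}$. If $v$ lies in exactly one of $S$ and $S'$, then $y_v\in\langle Z\rangle\cap\langle\bar Z\rangle$. The forms $y_v$ are independent, so there are at most $w$ such players. Moving one player changes $\rho$ by at most two, and hence $\rho(S)\le3w$.

Consequently, a decomposition of $\mathcal M$ with $\chi\le w$ restricts, on the leaves $y_v$, to a decomposition with $\rho\le3w$. The matroids arising from $\mathcal C$ thus have unbounded branch-width.

*Finding a grid.* Take an instance of the grid constraint problem with $\theta\ge2$. Enumerate $\mathcal C$ until $\mathcal M$ has the corresponding grid minor. By the grid theorem this search terminates, and it depends only on $\theta$.

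Let $Z_0$ be the set of contracted forms, and let $U\subseteq\mathbb F_p^V$ be their common kernel. The forms that remain in the minor, restricted to $U$, represent the cycle matroid of the grid. Orient the grid's edges arbitrarily. By unique representability, we can rescale these forms to forms $\ell_{ab}$, one for each edge $ab$, such that

$$\{(\ell_{ab}(y))_{ab}:y\in U\}=\{(\pi_a-\pi_b)_{ab}:\pi\text{ an }\mathbb F_p\text{-valued function on the grid}\}.\tag{6}$$

*Checking the constraints.* Embed the domain in $\mathbb F_p^\Delta$, where $\Delta=\lceil\log_pn\rceil$. Colour the grid's vertices by the parities of their two coordinates, so that each unit square has four different colours. For a value $z$ and a grid vertex $a$, let $[z]_a\in(\mathbb F_p^\Delta)^4$ contain $z$ in the block of $a$'s colour and zero elsewhere.

Each player $v$ chooses $y_v\in(\mathbb F_p^\Delta)^4$ and receives $(Ay)_v$. It can therefore evaluate its own three forms coordinatewise. It checks that those in $Z_0$ vanish. For each $\ell_{ab}$ that it owns, it checks that $\ell_{ab}(y)=[z]_a-[z']_b$ for some pair $(z,z')$ allowed on $ab$.

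Given a solution $(z_a)$, apply (6) coordinatewise to $\pi_a=[z_a]_a$. This yields a labelling that passes all checks.

Conversely, a passing labelling makes each edge assign an allowed pair of values to its ends. By (6), the signed sum of the $\ell_{ab}(y)$ around a unit square is zero. The block of a corner's colour then shows that the two edges of the square at that corner assign it the same value. All edges at a grid vertex are linked through such squares. Hence the values are consistent and form a solution.

*From checks to utilities.* Every player $w$ of $\mathrm{red}(G)$ has an observer $o(w)\ne w$ in $\mathrm{red}(G)$. Let each player $v$ additionally choose $s_v\in\mathbb Z/(|V|+1)$. Extend the monoid by a Boolean coordinate for each pair (player, residue), so that $o(w)$ can read $s_w$. Let $\varphi_v$ be $1$ if one of the checks of $v$ fails, and $0$ otherwise. Give $v$ utility $1$ if

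$$s_v=\varphi_v+\sum_{w\,:\,o(w)=v}s_w,$$

and utility $0$ otherwise.

A player can always satisfy its equation by changing $s_v$, so all these equations hold in an equilibrium. Summing them gives $\sum_v\varphi_v\equiv0\pmod{|V|+1}$, and thus no check fails. Conversely, a passing labelling with all $s_v=0$ is an equilibrium. Players outside $\mathrm{red}(G)$ are given a single choice.

Since $p^{4\Delta}\le(pn)^4$, the game can be constructed in time $h(\theta)\,n^{O(1)}$ for a computable $h$. A polynomial-time algorithm on $\mathcal C$ would therefore imply $\mathrm{FPT}=\mathrm W[1]$. ∎
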